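\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cc}{\C_{\mathrm{cut}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

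\title[Bernstein functions and coupled oscillators]
{Complete Bernstein functions and Pad\'e summability of coupled
anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E(\beta)$ be the ground-state energy of $H_0+\beta V$, where $H_0$
is a harmonic oscillator in $d$ dimensions and $V$ is a nonnegative
quartic form. For $d=1$, Loeffel, Martin, Simon, and Wightman proved in
1969 that the Pad\'e approximants of the divergent perturbation series
converge to $E$. Simon has pointed out that no result of this kind was
known for more than one degree of freedom. We prove it in every
dimension, for every $H_0$, and for a class of forms which contains all
sums of squares of nonnegative quadratic forms. Lattice $\phi^4$ models,
anisotropic $O(N)$ models, and Fermi--Pasta--Ulam chains are included.
The energy is a complete Bernstein function, and on the whole plane cut
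along the negative axis it remains a simple eigenvalue, the only one of
least real part. If $V$ is not convex, continuation to the cut plane
fails for some $H_0$; it can also fail for excited levels. For two
degrees of freedom the result is a classification: the ground-state
theorem holds for every $H_0$ if and only if $V$ is convex.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ and $A$ be real positive definite $d\times d$ matrices. We call
$$
 H_0=-\nabla\cdot P\nabla+x^\tp Ax
$$
a \emph{harmonic part}. Let $V$ be a nonzero, nonnegative, homogeneous
polynomial of degree four on $\R^d$, and consider the form sum
$$
 H(\beta)=H_0+\beta V
$$
in $L^2(\R^d)$. For $\beta\geq0$ its lowest eigenvalue $E(\beta)$ is
simple. The operator is also defined, as recalled in
Section~\ref{sec:tools}, for every $\beta$ in the cut plane
$$
 \Cc:=\C\setminus(-\infty,0].
$$
The Rayleigh--Schr\"odinger series
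\begin{equation}\label{eq:RS}
 E(\beta)\sim\sum_{k=0}^\infty a_k\beta^k,\quad \beta\downarrow0,
\end{equation}
is only asymptotic. We write $[L/N]$ for its Pad\'e approximant with
numerator of degree at most $L$ and denominator of degree at most $N$.
A formal series $\sum_k(-1)^km_k\beta^k$ is a \emph{series of Stieltjes}
if the $m_k$ are the moments of a positive measure on $[0,\infty)$.

For $d=1$ the relation between $E$ and its series was clarified around
1970. Loeffel and Martin \cite{LM} followed the complex zeros of the
eigenfunctions and showed that no two levels cross in $\Cc$. Together
with the work of Simon \cite{Simon1970}, this gave the theorem of
Loeffel, Martin, Simon, and Wightman \cite{LMSW}: each level is
holomorphic in $\Cc$, the series $\sum_k a_{k+1}\beta^k$ is a series of
Stieltjes, and the diagonal Pad\'e approximants converge to the level
for all values of the coupling. Four decades later, Grecchi, Maioli, and
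Martinez \cite{GMM,GM} obtained the corresponding theorem for the cubic
oscillator, again in one dimension and again by following zeros.

In higher dimensions less has been proved. Graffi, Grecchi, and Simon
\cite{GGS} established Borel summability for quartic oscillators in any
dimension, and Banks, Bender, and Wu \cite{BBW} studied the large orders
of \eqref{eq:RS} for two coupled oscillators. The loop vertex expansion
\cite{MR,GK} gives analyticity for related quartic integrals, but only
in small domains with the origin on their boundary. None of these
results yields the Stieltjes property, which depends on the whole cut
plane. The method of \cite{LM} requires an ordinary differential
equation, so it reaches only systems that reduce to one. Reviewing the
subject in \cite[Section~2]{Tales}, Simon records this limitation and
writes that ``there is no rigorous Pad\'e result known for anharmonic
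oscillators with more than one degree of freedom''. We state the
question as follows.

\begin{problem}\label{prob}
Does the theorem of \cite{LMSW} extend to coupled oscillators with
$d\geq2$? That is, does $E$ continue holomorphically to $\Cc$, and is it
there the limit of the diagonal Pad\'e approximants of \eqref{eq:RS}?
\end{problem}

The answer depends on $V$. Let $\Sy_d$ be the space of real symmetric
$d\times d$ matrices. We call $V$ \emph{admissible} if
$$
 V(x)=\cB(xx^\tp,xx^\tp)
$$
for a symmetric bilinear form $\cB$ on $\Sy_d$ such that
\begin{equation}\label{eq:adm}
 \cB(S,S)\geq0\ \text{ for all }S,\qquad
 \cB(S,S')\geq0\ \text{ for all }S,S'\geq0.
\end{equation}
Every sum of squares of nonnegative quadratic forms is admissible. This
includes
$$
 \sum_ix_i^4,\qquad \Bigl(\sum_ix_i^2\Bigr)^2,\qquad
 \sum_i(x_{i+1}-x_i)^4,
$$
and their combinations with nonnegative coefficients. The trace of the
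fourth power of a Hermitian matrix is admissible too.

A \emph{complete Bernstein function} is a nonnegative function on
$(0,\infty)$ with a holomorphic extension to $\Cc$ whose imaginary part
is nonnegative in the upper half-plane. Our results are collected in the
next theorem.

\begin{theorem}\label{thm:main}
In \textup{(1)}--\textup{(3)}, let $d\geq1$, let $V$ be admissible, and
let $H_0$ be any harmonic part.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a finite positive measure $\sigma$ on $[0,\infty)$ such
that
\begin{equation}\label{eq:main}
 E(\beta)=E(0)+\int_{[0,\infty)}\frac{\log(1+\beta t)}{t}\,\sigma(\dd t).
\end{equation}
In particular, $E$ extends holomorphically to $\Cc$ and is a complete
Bernstein function.
\item The series $\sum_{k\geq0}a_{k+1}\beta^k$ is a series of Stieltjes.
For each fixed $j\geq0$,
$$
 [N+j/N]\longrightarrow E,\quad N\to\infty,
$$
uniformly on compact subsets of $\Cc$. For $\beta>0$ and $N\geq1$,
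$$
 [N/N](\beta)<E(\beta)<[N+1/N](\beta),
$$
and both bounds improve monotonically with $N$.
\item For every $\beta\in\Cc$, the number $E(\beta)$ is an algebraically
simple eigenvalue of $H(\beta)$, and all other eigenvalues have strictly
larger real part.
\item If $V$ is not convex, there is a harmonic part for which $a_3<0$.
For this harmonic part $\sum_{k\geq0}a_{k+1}\beta^k$ is not a series of
Stieltjes, and $E$ has no holomorphic continuation to $\Cc$.
\item For $d=2$ and $V=(x_1^2+x_2^2)^2$, there is a harmonic part with a
simple excited level whose perturbation has no holomorphic continuation
to $\Cc$.
\end{enumerate}
When $d=2$, a nonnegative quartic form is admissible if and only if it
is convex. Hence, for two degrees of freedom, Problem~\ref{prob} has an
affirmative answer for every $H_0$ exactly when $V$ is convex.
\end{theorem}

For example, the form $ax_1^4+2bx_1^2x_2^2+cx_2^4$ of \cite{BBW}, with
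$a,c>0$, is convex precisely when $0\leq b\leq3\sqrt{ac}$. For $d\geq3$
the theorem does not decide the convex forms that are not admissible;
see Section~\ref{sec:conclusion}.

The aim of obtaining a complete Bernstein function comes from Castillo's
work on ultraspherical zeros \cite{Castillo}, whose proof resembles ours
in outline. There, a theorem excluding nonreal zeros in the
\emph{parameter} confines an auxiliary function to the right half-plane.
A minimum principle with barriers then gives a complete Bernstein
function, and inequalities of all orders follow together. We work
with a quartic integral, taking as parameter the whole complex
quadratic form in the exponent. The central statement is that
\begin{equation}\label{eq:key}
 \int_{\R^n}e^{-x^\tp Kx-V(x)}\,\dd x\neq0
 \quad\text{whenever }K=K^\tp,\ \Rea K>0,
\end{equation}
and that the associated matrix of second moments has nonnegative real
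part. No zero of an eigenfunction has to be located, and so the number
of variables plays no role.

In \cite{Castillo} the absence of zeros is proved first, by interlacing,
and the minimum principle is applied afterwards. Here the two must be
proved together. We switch on $V$ gradually. The matrix of second
moments then solves a parabolic equation, and the two conditions in
\eqref{eq:adm} say that its diffusion is tangent to the boundary of the
half-plane and that its drift points inwards.

Several further ingredients have known sources. Writing $e^{-V}$ as a
Gaussian average is the Hubbard--Stratonovich transformation, on which
\cite{MR,GK} also rest. Lieb and Sokal \cite{LS} used operators of heat
type to preserve the absence of zeros in half-planes, and the equation
for the logarithm of a Gaussian average is that of Brydges and Kennedy
\cite{BK}. Positivity-preserving maps act on a matrix half-plane in a
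similar way in \cite{HRS}. Deducing a spectral gap from the absence of
zeros of a partition function goes back to Penrose and Lebowitz
\cite{PL}.

Section~\ref{sec:tools} collects the standard tools, and
Section~\ref{sec:algebra} describes the admissible forms. The minimum
principle is proved in Section~\ref{sec:boundary} and is used in
Section~\ref{sec:zeros} to establish \eqref{eq:key}. Parts (1) and (2)
of the theorem are derived in Section~\ref{sec:energy}, part (3) in
Section~\ref{sec:crossing}, and the two counterexamples in
Section~\ref{sec:negative}.

\section{Analytic preliminaries}\label{sec:tools}

\subsection{Pick and complete Bernstein functions}

We need two classical representations. The first is
\cite[Theorems~6.2 and~6.9]{SSV}, after an inversion of the variable of
integration. The second is Nevanlinna's theorem
\cite[Section~3.1]{Akhiezer}, rotated to the right half-plane.

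\begin{theorem}\label{thm:pick}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A function $f\geq0$ on $(0,\infty)$ is a complete Bernstein
function if and only if
\begin{equation}\label{eq:cbf}
 f(\beta)=f(0+)+\beta\int_{[0,\infty)}\frac{\nu(\dd t)}{1+\beta t}
\end{equation}
for a positive measure $\nu$ with $\int(1+t)^{-1}\nu(\dd t)<\infty$.
\item Let $m$ be holomorphic with $\Rea m\geq0$ in $\Rea\zeta>0$, and
suppose that $\zeta m(\zeta)$ is bounded for $\zeta>0$. Then
$$
 m(\zeta)=\int_\R\frac{\rho(\dd\tau)}{\zeta-\ii\tau}
$$
for a positive measure $\rho$ of total mass
$\lim_{\zeta\to+\infty}\zeta m(\zeta)$.
\end{enumerate}
\end{theorem}

Let $\cT$ be the class of functions
$$
 f(\beta)=\int_{[0,\infty)}\frac{\log(1+\beta t)}{t}\,\sigma(\dd t),
 \quad\beta\in\Cc,
$$
where $\sigma$ is a finite positive measure and the kernel equals
$\beta$ at $t=0$. These are Thorin--Bernstein functions
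\cite[Chapter~8]{SSV}. We call $f'(0+)=\sigma([0,\infty))$ the
\emph{mass} of $f$. Since
$$
 \frac{\log(1+\beta t)}t=\beta\int_0^1\frac{\dd u}{1+\beta ut},
$$
each $f\in\cT$ has the form \eqref{eq:cbf}, with $\nu$ the image of
$\dd u\otimes\sigma$ under $(u,t)\mapsto ut$.

\begin{lemma}\label{lem:closed}
Suppose that functions $f_k\in\cT$ have bounded masses and converge
pointwise on $(0,\infty)$. Then they converge locally uniformly in $\Cc$
to a function in $\cT$, whose mass obeys the same bound.
\end{lemma}

\begin{proof}
For each $\beta\in\Cc$ the kernel is continuous in $t\in[0,\infty)$ and
tends to zero at infinity. A vaguely convergent subsequence of the
measures therefore represents the limit. The kernel is bounded uniformly
for $\beta$ in compact subsets of $\Cc$, so Vitali's theorem gives
convergence of the whole sequence.
\end{proof}

\subsection{Series of Stieltjes}

Suppose that $g(\beta)=\int(1+\beta t)^{-1}\nu(\dd t)$ has an asymptotic
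expansion $\sum_k(-1)^km_k\beta^k$ as $\beta\downarrow0$. Then
\begin{equation}\label{eq:moments}
 m_k=\int t^k\,\nu(\dd t),\quad k\geq0.
\end{equation}
Indeed, if this is known for indices below $k$, then
$$
 \int\frac{t^k\,\nu(\dd t)}{1+\beta t}
 =(-\beta)^{-k}\Bigl(g(\beta)-\sum_{j<k}m_j(-\beta)^j\Bigr),
$$
and monotone convergence applies as $\beta\downarrow0$. The following
theorem is due to Stieltjes and Carleman; see \cite[Chapter~5]{BGM}.

\begin{theorem}\label{thm:stieltjes}
Let $\nu$ have infinite support and finite moments $m_k$, with
$\sum_{k\geq1}m_k^{-1/(2k)}=\infty$. For each $j\geq-1$, the Pad\'e
approximants $[N+j/N]_g$ converge to $g$ locally uniformly in $\Cc$. For
$\beta>0$, the sequence $[N-1/N]_g$ increases strictly and the sequence
$[N/N]_g$ decreases strictly.
\end{theorem}

\subsection{The operator family}

Let $\cQ$ be the form domain of $H_0+V$. If the complex numbers $p,q,r$
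lie in a common open half-plane with $0$ on its boundary, then a
unimodular multiple of the form of
$$
 G(p,q,r):=-p\,\nabla\cdot P\nabla+q\,x^\tp Ax+rV
$$
is sectorial and coercive on $\cQ$. Thus $G(p,q,r)$ is a closed operator
with compact inverse. Up to the unimodular factor, it is locally a
holomorphic family of type (B); see \cite[Section~VII.4]{Kato}. This
defines $H(\beta)=G(1,1,\beta)$ for $\beta\in\Cc$. We also put
$$
 L(\zeta):=G(\zeta^{-1},\zeta,1),\quad\Rea\zeta>0.
$$
The numerical range of $L(\zeta)$ lies in the sector
$|\arg z|\leq|\arg\zeta|$. The next lemma is the scaling argument of
Symanzik and Simon \cite{Simon1970}.

\begin{lemma}\label{lem:scaling}
The operators $L(\zeta)$ and $H(\zeta^{-2})$ have the same eigenvalues,
with the same algebraic multiplicities.
\end{lemma}

\begin{proof}
Put $\beta=\zeta^{-2}$ and $\varphi=\arg\zeta$, and consider
$G(c^{-1},c,\beta c^2)$ for $c$ near the path $c=\zeta^u$,
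$0\leq u\leq1$. On the path the three coefficients have arguments
$-u\varphi$, $u\varphi$, and $-2(1-u)\varphi$. These differ by at most
$2|\varphi|<\pi$, so the family is defined and holomorphic there.
Multiplying $c$ by a positive number amounts to a unitary dilation. If
$\Pi$ is the Riesz projection of an isolated group of eigenvalues, the
holomorphic functions $c\mapsto\Tr(G^k\Pi)$ are therefore constant on
rays, and hence locally constant. The multiplicity of any given number
as an eigenvalue is consequently the same at $c=1$ and $c=\zeta$.
\end{proof}

\subsection{The perturbation series}

Let $e$ be a simple eigenvalue of $H_0$, with real normalised
eigenfunction $\psi_0$. Put $a_0=e$, and define $a_k$ and
$\psi_k\perp\psi_0$ for $k\geq1$ by
\begin{equation}\label{eq:recursion}
 a_k=(\psi_0,V\psi_{k-1}),\qquad
 (H_0-e)\psi_k=-V\psi_{k-1}+\sum_{j=1}^ka_j\psi_{k-j}.
\end{equation}
Each $\psi_k$ is a finite combination of eigenfunctions of $H_0$. In
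particular,
\begin{equation}\label{eq:a23}
 a_2=-(\psi_1,(H_0-e)\psi_1),\qquad a_3=(\psi_1,(V-a_1)\psi_1).
\end{equation}

\begin{lemma}\label{lem:RS}
For small $\beta>0$, exactly one eigenvalue of $H(\beta)$ is close to
$e$, and it has the asymptotic expansion $\sum_ka_k\beta^k$. For the
ground state, $a_2<0$ and $|a_{k+1}|\leq CR^k(k!)^2$ for some constants
$C$ and $R$.
\end{lemma}

\begin{proof}
By the min--max principle, each ordered eigenvalue of $H(\beta)$ tends
to the corresponding eigenvalue of $H_0$. The function
$\sum_{k\leq N}\beta^k\psi_k$ solves the eigenvalue equation with energy
$\sum_{k\leq N}a_k\beta^k$ up to an error $O(\beta^{N+1})$ in $L^2$.
The first assertion follows from the spectral theorem.

For the ground state, $\psi_1\neq0$ because $V$ is not constant, so
$a_2<0$. The function $\psi_k$ contains at most $4k$ oscillator quanta.
Writing $V$ in terms of creation and annihilation operators gives
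$\|V\psi_{k-1}\|\leq C_1k^2\|\psi_{k-1}\|$. Also
$|a_j|\leq\|V\psi_0\|\,\|\psi_{j-1}\|$. Hence $p_k=\|\psi_k\|$ satisfies
$$
 p_k\leq C_2\Bigl(k^2p_{k-1}+\sum_{j=1}^{k-1}p_{j-1}p_{k-j}\Bigr).
$$
Since $(j-1)!\,(k-j)!\leq(k-1)!$, induction gives
$p_k\leq(2C_2)^k(k!)^2$.
\end{proof}

\section{Algebraic structure of the admissible forms}\label{sec:algebra}

We use the pairing $\langle S,S'\rangle=\operatorname{tr}(SS')$ on
$\Sy_n$. Given $\cB$ as in \eqref{eq:adm}, define a linear map
$\Phi:\Sy_n\to\Sy_n$ by $\langle S,\Phi(S')\rangle=\cB(S,S')$. By the
first condition in \eqref{eq:adm} and the spectral theorem, there are
finitely many $B_\alpha\in\Sy_n$ such that
\begin{equation}\label{eq:Phi}
 \Phi(S)=\sum_\alpha\langle B_\alpha,S\rangle B_\alpha,\qquad
 V(x)=\sum_\alpha(x^\tp B_\alpha x)^2.
\end{equation}
The cone of positive semidefinite matrices is self-dual, so the second
condition says that
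\begin{equation}\label{eq:positive}
 S\geq0\quad\Longrightarrow\quad\Phi(S)\geq0.
\end{equation}
The individual matrices $B_\alpha$ need not be semidefinite.

\begin{proposition}\label{prop:forms}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Admissibility is preserved by sums, by positive multiples, and by
linear substitutions $x=Jy$, where $J$ may be rectangular.
\item If $q_1,\ldots,q_l$ are nonnegative quadratic forms and $(b_{ij})$
is a positive semidefinite matrix with nonnegative entries, then
$\sum_{i,j}b_{ij}q_iq_j$ is admissible.
\item If $\Xi(x)=\sum_ax_a\Xi_a$ with Hermitian matrices $\Xi_a$, then
$\operatorname{tr}\Xi(x)^4$ is admissible.
\item Every admissible form is convex. In two variables, every convex
quartic form is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), add or multiply the bilinear forms, or pass to
$\cB(JSJ^\tp,JS'J^\tp)$. For (ii), write $q_i(x)=x^\tp Q_ix$ and take
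$$
 \cB(S,S')=\sum_{i,j}b_{ij}\langle Q_i,S\rangle\langle Q_j,S'\rangle.
$$
For (iii), the map $\Lambda(S)=\sum_{a,b}S_{ab}\Xi_a\Xi_b$ takes
Hermitian values and sends $xx^\tp$ to $\Xi(x)^2\geq0$. Take
$\cB(S,S')=\operatorname{tr}(\Lambda(S)\Lambda(S'))$.

For (iv), put $S=xv^\tp+vx^\tp$. The second derivative of an admissible
form at $x$ in the direction $v$ is
$$
 2\cB(S,S)+4\cB(xx^\tp,vv^\tp)\geq0.
$$
Conversely, let $V$ be a convex form on $\R^2$, with symmetric
coefficient tensor $V_{abcd}$, and put
$\cB(S,S')=\sum V_{abcd}S_{ab}S'_{cd}$. The number
$\cB(uu^\tp,vv^\tp)$ is one twelfth of the second derivative of $V$ at
$u$ in the direction $v$, so it is nonnegative. This gives the second
condition in \eqref{eq:adm}, and also the first when $S$ is
semidefinite. An indefinite $S\in\Sy_2$ can be written as
$\frac12(uv^\tp+vu^\tp)$. The symmetry of the tensor then gives
$\cB(S,S)=\cB(uu^\tp,vv^\tp)\geq0$.
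\end{proof}

The last statement is also a consequence of the known fact that convex
binary quartics are sums of fourth powers of linear forms; see
\cite{Reznick}.

\section{A boundary minimum principle}\label{sec:boundary}

In this section and the next, $V$ is an admissible form on $\R^n$, with
$n$ arbitrary. We extend $\langle\cdot,\cdot\rangle$ bilinearly, and
$\Phi$ linearly, to complex symmetric matrices. For such a matrix $K$,
the entrywise real part $\Rea K$ is also its Hermitian part. We write
$|K|$ for the Hilbert--Schmidt norm and $\|K\|$ for the operator norm.

For $s\geq0$ and $\Rea K>0$, put
$$
 Z(s,K):=\int_{\R^n}e^{-x^\tp Kx-sV(x)}\,\dd x.
$$
This function is smooth in $(s,K)$ and holomorphic in $K$. Where
$Z\neq0$, let
$$
 M(s,K):=\frac1{Z(s,K)}\int_{\R^n}xx^\tp e^{-x^\tp Kx-sV(x)}\,\dd x.
$$
For a complex symmetric matrix $W$, let $\partial_W$ denote the real
directional derivative with respect to $K$ in the direction $W$. On
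holomorphic functions it is complex linear in $W$. We have
\begin{equation}\label{eq:logder}
 \partial_W\log Z=-\langle W,M\rangle,
\end{equation}
and hence
$\langle W',\partial_WM\rangle=\langle W,\partial_{W'}M\rangle$.

By \eqref{eq:Phi}, $\partial_sZ=\sum_\alpha\partial_{\ii B_\alpha}^2Z$.
Consequently
$$
 \partial_s\log Z
 =\sum_\alpha\partial_{\ii B_\alpha}^2\log Z-\langle M,\Phi(M)\rangle.
$$
Differentiating with respect to $K$ and using the symmetry just noted,
we obtain
\begin{equation}\label{eq:flow}
 \partial_sM=\sum_\alpha\partial_{\ii B_\alpha}^2M+2\,\partial_{\Phi(M)}M.
\end{equation}
In the last term the direction $\Phi(M)$ is evaluated at the point under
consideration.

Fix $\delta>0$, and put
$$
 \Omega:=\{K=K^\tp:\Rea K\geq\delta I\},\qquad c:=\frac1{4\delta}.
$$
We shall propagate the inequality
\begin{equation}\label{eq:ball}
 \|M(s,K)-cI\|\leq c,\quad K\in\Omega.
\end{equation}
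It contains two pieces of information: the half-plane property
$\Rea M\geq0$ and the bound $\|M\|\leq2c$.

\begin{lemma}\label{lem:boundary}
Suppose that $Z\neq0$ on $[s_0,s_1]\times\Omega$, and that $M$ and its
first derivatives with respect to $K$ are bounded there. If
\eqref{eq:ball} holds for $s=s_0$, then it holds for all
$s\in[s_0,s_1]$.
\end{lemma}

\begin{proof}
For $\eta,\lambda>0$, introduce the barrier
$$
 w(s,K):=\eta e^{\lambda(s-s_0)}(1+|K|^2)^{1/2}.
$$
It satisfies
\begin{equation}\label{eq:barrier}
 \partial_sw=\lambda w,\qquad|\partial_Ww|\leq|W|\,w,\qquad
 |\partial_W^2w|\leq|W|^2w.
\end{equation}
We show that, for a suitable $\lambda$ independent of $\eta$,
\begin{equation}\label{eq:strict}
 \|M-cI\|<c+w\quad\text{on }[s_0,s_1]\times\Omega.
\end{equation}
The lemma then follows on letting $\eta\downarrow0$.

Inequality \eqref{eq:strict} holds at $s=s_0$. Since $M$ is bounded, it
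also holds outside a compact set. If it fails, there is therefore a
first time $s_*>s_0$ at which equality occurs, say at $K_*\in\Omega$.
Choose unit vectors $u,v\in\C^n$ with $u^*(M-cI)v=c+w$ at $(s_*,K_*)$,
and define
$$
 h(s,K):=\Rea\bigl(u^*(M(s,K)-cI)v\bigr)-c.
$$
Then $w-h\geq0$ on $[s_0,s_*]\times\Omega$, with equality at
$(s_*,K_*)$.

The set $\Omega$ contains the whole line $K_*+\ii\R B_\alpha$. It also
contains the ray $K_*+[0,\infty)W$ whenever $\Rea W\geq0$. Hence, at
$(s_*,K_*)$,
\begin{equation}\label{eq:touch}
 \partial_sw\leq\partial_sh,\qquad
 \partial_{\ii B_\alpha}^2h\leq\partial_{\ii B_\alpha}^2w,\qquad
 \partial_Wh\leq\partial_Ww\quad\text{if }\Rea W\geq0.
\end{equation}
At that point $\|M-cI\|=c+w$, which implies $\Rea M+wI\geq0$. By
\eqref{eq:positive}, the direction
$$
 W:=\Phi(M)+w\,\Phi(I)
$$
has nonnegative real part. Equation \eqref{eq:flow}, combined with
\eqref{eq:barrier} and \eqref{eq:touch}, now gives
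\begin{align*}
 \lambda w\leq\partial_sh
 &=\sum_\alpha\partial_{\ii B_\alpha}^2h+2\,\partial_Wh
   -2w\,\partial_{\Phi(I)}h\\
 &\leq w\Bigl(\sum_\alpha|B_\alpha|^2+2|W|+2|\partial_{\Phi(I)}h|\Bigr).
\end{align*}
At the same point $w=\|M-cI\|-c\leq\|M\|$. The expression in parentheses
is therefore at most a constant determined by $\Phi$ and by the assumed
bounds on $M$ and its derivatives. This constant does not depend on
$\eta$ or $\lambda$. Since $w>0$, any larger $\lambda$ gives a
contradiction.
\end{proof}

\section{Absence of zeros in the parameter}\label{sec:zeros}

Lemma~\ref{lem:boundary} assumes that there are no zeros and proves a
bound. We now show that this bound excludes zeros for a further time of
fixed length.

\begin{proposition}\label{prop:zeros}
For every $s\geq0$ and every complex symmetric $K$ with $\Rea K>0$,
$$
 Z(s,K)\neq0,\qquad\Rea M(s,K)\geq0.
$$
\end{proposition}

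\begin{proof}
Fix $\delta$, $\Omega$, and $c$ as above. Call $s$ \emph{good} if
$Z(s,\cdot)$ has no zero in $\Omega$, inequality \eqref{eq:ball} holds,
and the first $K$-derivatives of $M(s,\cdot)$ are bounded on $\Omega$.
Since $\delta$ is arbitrary, it suffices to prove that every $s\geq0$ is
good.

\medskip
\noindent Step 1: the initial time.
We have $Z(0,K)=\pi^{n/2}(\det K)^{-1/2}\neq0$ and $M(0,K)=(2K)^{-1}$.
For $y\in\C^n$ and $K\in\Omega$,
$$
 \|y-2cKy\|^2-c^2\|2Ky\|^2=\|y\|^2-4c\,y^*(\Rea K)y\leq0.
$$
Since $(M-cI)2Ky=y-2cKy$, this is \eqref{eq:ball}. The derivative
$\partial_WM=-2MWM$ is then bounded. Thus $0$ is good.

\medskip
\noindent Step 2: a time interval without zeros.
Let $s$ be good. Take independent standard Gaussian variables
$\xi_\alpha$, and put
$$
 Y_\varepsilon:=\sqrt{2\varepsilon}\sum_\alpha\xi_\alpha B_\alpha\in\Sy_n.
$$
By \eqref{eq:Phi},
$e^{-\varepsilon V(x)}=\Ex\exp(-\ii x^\tp Y_\varepsilon x)$. Fubini's
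theorem gives
\begin{equation}\label{eq:HS}
 Z(s+\varepsilon,K)=\Ex\,Z(s,K+\ii Y_\varepsilon),
\end{equation}
and the same identity for all $K$-derivatives of $Z$.

For $K\in\Omega$ and $Y\in\Sy_n$, the segment from $K$ to $K+\ii Y$ lies
in $\Omega$. On it $|M|\leq\kappa:=2c\sqrt n$, by \eqref{eq:ball}.
Integrating \eqref{eq:logder} along the segment, we find
\begin{equation}\label{eq:ratio}
 \left|\frac{Z(s,K+\ii Y)}{Z(s,K)}-1\right|\leq e^{\kappa|Y|}-1.
\end{equation}
Choose $\varepsilon_0>0$ such that
$\Ex\exp(\kappa|Y_{\varepsilon_0}|)\leq3/2$. This choice depends on $n$,
$\delta$, and $\Phi$, but not on $s$. From \eqref{eq:HS} and
\eqref{eq:ratio},
$$
 |Z(s+\varepsilon,K)|\geq\tfrac12|Z(s,K)|>0,
 \quad0\leq\varepsilon\leq\varepsilon_0,\quad K\in\Omega.
$$

\medskip
\noindent Step 3: recovery of the bound.
Let $\mathcal D$ be a $K$-derivative of order one or two. Since $s$ is
good, \eqref{eq:logder} shows that $|\mathcal DZ/Z|$ has a finite
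supremum $C_{\mathcal D}$ on $\{s\}\times\Omega$. By \eqref{eq:HS} and
\eqref{eq:ratio},
$$
 |\mathcal DZ(s+\varepsilon,K)|
 \leq C_{\mathcal D}\,\Ex|Z(s,K+\ii Y_\varepsilon)|
 \leq\tfrac32C_{\mathcal D}|Z(s,K)|
 \leq3C_{\mathcal D}|Z(s+\varepsilon,K)|.
$$
Hence $M$ and its first $K$-derivatives are bounded on
$[s,s+\varepsilon_0]\times\Omega$. Lemma~\ref{lem:boundary} gives
\eqref{eq:ball} on this set, so every point of $[s,s+\varepsilon_0]$ is
good. The length $\varepsilon_0$ is fixed, and induction finishes the
proof.
\end{proof}

Restricting $K$ to the complex multiples of one real matrix turns the
half-plane property into an integral representation in the coupling.

\begin{corollary}\label{cor:gauss}
Let $X$ be a nondegenerate centred Gaussian vector in $\R^n$. Then
$$
 f(\beta):=-\log\Ex\,e^{-\beta V(X)},\quad\beta>0,
$$
extends to a function in $\cT$ of mass $\Ex V(X)$.
\end{corollary}

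\begin{proof}
The density of $X$ is proportional to $e^{-x^\tp K_0x}$ for some real
$K_0>0$. By Proposition~\ref{prop:zeros},
$$
 m(\zeta):=\langle K_0,M(1,\zeta K_0)\rangle
$$
is holomorphic and has nonnegative real part in $\Rea\zeta>0$.

For $\beta>0$, let $\Ex_\beta$ denote the mean with respect to the
density proportional to $e^{-x^\tp K_0x-\beta V(x)}$, and put
$\zeta=\beta^{-1/2}$. The substitution $x=\beta^{-1/4}y$ gives
$\Ex_\beta[x^\tp K_0x]=\zeta m(\zeta)$. Moreover,
$f'(\beta)=\Ex_\beta V$. The divergence of the vector field
$x\,e^{-x^\tp K_0x-\beta V(x)}$ has integral zero, whence
\begin{equation}\label{eq:virial}
 2\zeta m(\zeta)+4\beta f'(\beta)=n.
\end{equation}
It follows that $0<\zeta m(\zeta)\leq n/2$ for $\zeta>0$, and that
$\zeta m(\zeta)\to n/2$ as $\zeta\to+\infty$.

Apply Theorem~\ref{thm:pick}(ii), and take real parts for $\zeta>0$.
This gives a positive measure $\rho$ of mass $n/2$ with
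$$
 \zeta m(\zeta)=\int_\R\frac{\zeta^2}{\zeta^2+\tau^2}\,\rho(\dd\tau)
 =\int_\R\frac{\rho(\dd\tau)}{1+\beta\tau^2}.
$$
By \eqref{eq:virial},
$$
 f'(\beta)=\frac12\int_\R\frac{\tau^2\,\rho(\dd\tau)}{1+\beta\tau^2}
 =\int_{[0,\infty)}\frac{\sigma(\dd t)}{1+\beta t},
$$
where $\sigma$ is the image of $\frac12\tau^2\rho(\dd\tau)$ under
$\tau\mapsto\tau^2$. Letting $\beta\downarrow0$ shows that $\sigma$ has
mass $\Ex V(X)$. Integration from $f(0)=0$ completes the proof.
\end{proof}

In probabilistic terms, $V(X)$ is a generalised gamma convolution in the
sense of Thorin and Bondesson \cite{Bondesson}.

\section{The ground-state energy}\label{sec:energy}

We return to the oscillator on $\R^d$, with $V$ admissible. For $T>0$
and $\beta\geq0$, define the change in free energy
\begin{equation}\label{eq:fT}
 f_T(\beta):=-\frac1T\log\frac{\Tr e^{-TH(\beta)}}{\Tr e^{-TH_0}}.
\end{equation}

\begin{theorem}\label{thm:energy}
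Every $f_T$ belongs to $\cT$, and so does $E-E(0)$. As $T\to\infty$,
$f_T\to E-E(0)$ locally uniformly in $\Cc$.
\end{theorem}

\begin{proof}
Let $(X_\tau)_{0\leq\tau\leq T}$ be the periodic oscillator process of
$H_0$. It is a stationary centred Gaussian process with continuous
paths. The vector $(X_{T/l},X_{2T/l},\ldots,X_T)$ has a nondegenerate
density proportional to
$$
 \prod_{k=1}^le^{-(T/l)H_0}(x_k,x_{k+1}),\quad x_{l+1}=x_1.
$$
The Feynman--Kac formula for the trace \cite{SimonFI} states that
$$
 \frac{\Tr e^{-TH(\beta)}}{\Tr e^{-TH_0}}
 =\Ex\exp\Bigl(-\beta\int_0^TV(X_\tau)\,\dd\tau\Bigr).
$$
By Proposition~\ref{prop:forms}(i), the form $(T/l)\sum_{k=1}^lV(x_k)$
is admissible on $\R^{dl}$. Corollary~\ref{cor:gauss} therefore shows
that
$$
 f_{T,l}(\beta):=-\frac1T\log\Ex\exp
 \Bigl(-\frac{\beta T}l\sum_{k=1}^lV(X_{kT/l})\Bigr)
$$
belongs to $\cT$. Its mass is
$$
 \Ex V(X_0)=\frac{\Tr(Ve^{-TH_0})}{\Tr e^{-TH_0}},
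$$
which is independent of $l$ and bounded for $T\geq1$.

The Riemann sums converge on every path, so $f_{T,l}\to f_T$ on
$(0,\infty)$ by bounded convergence. By the spectral theorem,
$f_T(\beta)\to E(\beta)-E(0)$ for $\beta>0$. Two applications of
Lemma~\ref{lem:closed} prove the theorem.
\end{proof}

\begin{corollary}\label{cor:pade}
The assertions of Theorem~\textup{\ref{thm:main}(2)} hold.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:energy},
$$
 g(\beta):=\frac{E(\beta)-E(0)}\beta=\int\frac{\nu(\dd t)}{1+\beta t},
$$
where $\nu$ is the image of $\dd u\otimes\sigma$ under
$(u,t)\mapsto ut$. Lemma~\ref{lem:RS} and \eqref{eq:moments} give
$$
 m_k:=\int t^k\,\nu(\dd t)=(-1)^ka_{k+1}\leq CR^k(k!)^2.
$$
Thus $m_k^{-1/(2k)}$ is bounded below by a positive multiple of $1/k$,
and Carleman's condition holds.

Since $a_2\neq0$, the measure $\sigma$ is not concentrated at the
origin. Hence $\nu$ has a nonzero absolutely continuous part, and its
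support is infinite. Theorem~\ref{thm:stieltjes} applies to $g$. It
remains to note that
$$
 [N+j/N]=a_0+\beta\,[N+j-1/N]_g,\quad j\geq0.\qedhere
$$
\end{proof}

\section{Absence of level crossings}\label{sec:crossing}

Holomorphy of $E$ alone would not prevent another eigenvalue from
meeting it. To exclude this we use the representation at finite $T$.

\begin{lemma}\label{lem:least}
For every $\beta\in\Cc$, the least real part of an eigenvalue of
$H(\beta)$ is $\Rea E(\beta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scaling} we may work with $L=L(\zeta)$, where
$\beta=\zeta^{-2}$ and $\Rea\zeta>0$. The operator $L$ is m-sectorial,
and $e^{-TL(\zeta)}$ is holomorphic in $\zeta$ for each $T>0$; see
\cite[Theorem~IX.2.6]{Kato}. Coercivity shows that $H_0^{1/2}L^{-1}$ is
bounded, locally uniformly in $\zeta$. Since $H_0^{-1/2}$ belongs to
every Schatten class of index greater than $2d$, the factorisation
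$$
 e^{-TL}=L^{-k}\bigl(L^ke^{-TL}\bigr),\quad k=2d+1,
$$
shows that $e^{-TL(\zeta)}$ has locally bounded trace norm. Its trace is
therefore holomorphic in $\zeta$.

For $\zeta>0$, the operator $L(\zeta)$ is unitarily equivalent to
$H(\zeta^{-2})$. By \eqref{eq:fT} and the identity theorem,
$$
 \Tr e^{-TL(\zeta)}=e^{-Tf_T(\zeta^{-2})}\Tr e^{-TH_0},
 \quad\Rea\zeta>0.
$$
In particular, the trace never vanishes, and Theorem~\ref{thm:energy}
gives
\begin{equation}\label{eq:rate}
 \lim_{T\to\infty}\frac1T\log\bigl|\Tr e^{-TL}\bigr|=-\Rea E(\beta).
\end{equation}

By Lidskii's theorem, the trace is the absolutely convergent sum
$\sum_je^{-Tz_j}$ over the eigenvalues of $L$, counted with algebraic
multiplicity. The spectrum is thus nonempty. It is discrete and lies in
a sector of half-angle less than $\pi/2$, so the least real part $r$ is
attained by finitely many eigenvalues and is separated from the other
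real parts. Hence
$$
 e^{Tr}\Tr e^{-TL}=\sum_{\Rea z_j=r}e^{-\ii T\Ima z_j}+o(1).
$$
The finite sum is bounded. It does not tend to zero, because the mean of
its squared modulus is at least one. The upper limit of the expression
in \eqref{eq:rate} is therefore $-r$, and $r=\Rea E(\beta)$.
\end{proof}

\begin{theorem}\label{thm:simple}
For every $\beta\in\Cc$, the only eigenvalue of $H(\beta)-E(\beta)$ in
the closed left half-plane is $0$, and it is algebraically simple.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:least}, all eigenvalues of $H(\beta)-E(\beta)$ have
nonnegative real part. Let $\Sigma(\beta)$ be the finite list of those
on the imaginary axis, with algebraic multiplicities. We show that
$\Sigma$ is locally constant.

Fix $\beta_0$. Near $\beta_0$, the eigenvalues issuing from
$\Sigma(\beta_0)$ are values of finitely many holomorphic functions of
$(\beta-\beta_0)^{1/k}$, for some integer $k$; see
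\cite[Section~VII.1]{Kato}. The real part of each function is harmonic,
nonnegative, and zero at the centre. By the minimum principle, each
function is constant.

No other eigenvalue reaches the axis near $\beta_0$. Indeed, the
spectrum of $H(\beta)$ lies in a fixed sector of half-angle less than
$\pi/2$, so such an eigenvalue would remain in a compact set. On compact
sets the spectrum is upper semicontinuous.

Since $\Cc$ is connected, $\Sigma$ is constant. For $\beta>0$ it
consists of the simple eigenvalue $0$.
\end{proof}

\section{Nonconvex forms and excited levels}\label{sec:negative}

In this section $V$ is any nonzero nonnegative quartic form. A single
coefficient of the wrong sign is enough to exclude continuation to the
cut plane.

\begin{lemma}\label{lem:sign}
Let $e(\beta)=a_0+a_1\beta+\cdots$ be the perturbation of a simple
eigenvalue of $H_0$, as in Lemma~\textup{\ref{lem:RS}}. If $e$ extends
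holomorphically to $\Cc$, then $(-1)^{k-1}a_k\geq0$ for every $k\geq1$.
\end{lemma}

\begin{proof}
The operator $e(\beta)H(\beta)^{-1}$ is compact and holomorphic in
$\Cc$, and it has the eigenvalue $1$ for all small $\beta>0$. By the
analytic Fredholm theorem, it has this eigenvalue throughout $\Cc$. Thus
$e(\beta)$ is always an eigenvalue of $H(\beta)$.

If $\psi$ is a normalised eigenfunction, then
$\Ima e(\beta)=(\psi,V\psi)\Ima\beta$. Also $e(\beta)>0$ for $\beta>0$.
Hence $e$ is a complete Bernstein function, and the signs follow from
\eqref{eq:cbf} and \eqref{eq:moments}.
\end{proof}

\begin{proposition}\label{prop:nonconvex}
If $V$ is not convex, then the ground state has $a_3<0$ for some
harmonic part.
\end{proposition}

\begin{proof}
There are vectors $u,v$ such that the second derivative of $V$ at $u$ in
the direction $v$ is negative. They are linearly independent, since $V$
is convex on each line through the origin. A linear change of variables
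preserves the class of harmonic parts, so we may take $u$ and $v$ as the
first two coordinate vectors. The coefficient $b$ of $x_1^2x_2^2$ in $V$
is then negative.

Take
$$
 H_0=\sum_{j=1}^d\omega_j\bigl(-\ell_j^2\partial_j^2+\ell_j^{-2}x_j^2\bigr),
$$
with $(\omega_1,\ell_1)=(\omega,\ell)$, $(\omega_2,\ell_2)=(1,1)$, and
$(\omega_j,\ell_j)=(1,\varepsilon)$ for $j\geq3$. After rescaling the
coordinates, the harmonic part is
$\sum_j\omega_j(-\partial_j^2+x_j^2)$ and the perturbation is
$V(\ell x_1,x_2,\varepsilon x_3,\ldots,\varepsilon x_d)$. By
\eqref{eq:a23}, $a_3$ is a polynomial in $\varepsilon$. It is enough to
make it negative at $\varepsilon=0$, where the variables
$x_3,\ldots,x_d$ decouple.

The function $\psi_1$ is then a finite combination of Hermite functions
with indices $(n_1,n_2)\neq(0,0)$. Its coefficients depend on $\omega$
only through the denominators $2\omega n_1+2n_2$. As $\omega\to\infty$,
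only the terms with $n_1=0$ survive. By \eqref{eq:a23}, $a_3$ tends to
the third-order ground-state coefficient of $-\partial_2^2+x_2^2$ under
the averaged perturbation
$$
 \frac1{\sqrt\pi}\int_\R V(\ell x_1,x_2,0,\ldots,0)\,e^{-x_1^2}\,\dd x_1
 =b_0\ell^4+\frac{b\ell^2}2x_2^2+b_1x_2^4,
$$
where $b_0$ and $b_1$ do not depend on $\ell$.

The constant $b_0\ell^4$ does not affect the third-order coefficient,
which is consequently a cubic polynomial in $\ell^2$. The ground-state
energy of $-\partial_2^2+(1+t)x_2^2$ is
$$
 \sqrt{1+t}=1+\frac t2-\frac{t^2}8+\frac{t^3}{16}-\cdots,
$$
so the leading term of that polynomial is $(b\ell^2/2)^3/16<0$. Choose
first $\ell$ large, then $\omega$ large, and finally $\varepsilon>0$
small.
\end{proof}

\begin{proposition}\label{prop:excited}
Let $V=(x_1^2+x_2^2)^2$ and
$$
 H_0=(-\partial_1^2+x_1^2)+\omega(-\partial_2^2+x_2^2).
$$
If $\omega>1$ is sufficiently close to $1$, then the eigenvalue
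$1+5\omega$ is simple and has $a_2>0$.
\end{proposition}

\begin{proof}
The eigenvalues of $H_0$ are $e_{n_1n_2}=2n_1+1+\omega(2n_2+1)$, with
normalised Hermite functions $\phi_{n_1n_2}$. The level
$e_{02}=1+5\omega$ is simple for $1<\omega<3/2$, and
$$
 a_2=\sum_{(n_1,n_2)\neq(0,2)}
 \frac{(\phi_{n_1n_2},V\phi_{02})^2}{e_{02}-e_{n_1n_2}}.
$$
The sum is finite, and its numerators do not depend on $\omega$. As
$\omega\downarrow1$, only the denominators with indices $(1,1)$ and
$(2,0)$ tend to zero. The first numerator vanishes by parity. The second
is $(\phi_{20},2x_1^2x_2^2\phi_{02})^2=1$. Hence
$$
 a_2=\frac1{4(\omega-1)}+O(1),\quad\omega\downarrow1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:energy} gives (1), Corollary~\ref{cor:pade} gives (2),
and Theorem~\ref{thm:simple} gives (3). Parts (4) and (5) follow from
Propositions~\ref{prop:nonconvex} and~\ref{prop:excited}, together with
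Lemma~\ref{lem:sign}. The final statement follows from (1), (2), (4),
and Proposition~\ref{prop:forms}(iv).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Formula \eqref{eq:main} says more than the complete Bernstein property.
The derivative $E'(\beta)$, which is the mean of $V$ in the ground
state, is itself a Stieltjes function. By Theorem~\ref{thm:energy}, the
free energy has the same kind of representation at every positive
temperature.

Some excited levels are covered in spite of part (5). Suppose that $P$
and $A$ are diagonal and that $V=\sum b_{ij}x_i^2x_j^2$, with $(b_{ij})$
as in Proposition~\ref{prop:forms}(ii). Functions odd in $x_j$
correspond to radial functions of a variable $y_j\in\R^3$. The lowest
level of each parity sector is therefore the ground state of an
admissible oscillator in higher dimension, and parts (1) and (2) apply
to it.

Three questions are not answered here. First, for $d\geq3$ we have shown
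that admissibility is sufficient and that convexity is necessary. The
two conditions differ in high dimension, since admissible forms are sums
of squares by \eqref{eq:Phi}, whereas some convex quartic forms are not
\cite{Blekherman}. We do not know whether convexity alone suffices.
Secondly, part (4) concerns a suitably chosen harmonic part. It does not
decide a nonconvex form with a prescribed harmonic part, such as
$x_1^2x_2^2$ with $P$ and $A$ diagonal. Thirdly, parts (4) and (5) rule
out locally uniform convergence to the level throughout the cut plane,
but not convergence of the Pad\'e approximants on the positive axis
alone.

\end{document}
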